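\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SH}{\mathcal{SH}_m}
\newcommand{\SHn}{\mathcal{SH}_m^-}
\newcommand{\E}{\mathcal{E}_m}
\newcommand{\Eo}{\mathcal{E}_m^0}
\newcommand{\F}{\mathcal{F}_m}
\newcommand{\N}{\mathcal{N}_m}
\newcommand{\HH}{\operatorname{H}_m}
\newcommand{\Capm}{\operatorname{Cap}_m}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rooftop envelopes and geodesic connectivity by gluing]
{Rooftop Envelopes and Geodesic Connectivity of $m$-Subharmonic Functions by Gluing}
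\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of {\AA}hag, Czy\.z, Lu and Rashkovskii that characterizes, through residual functions, the pairs of $m$-subharmonic functions in the Cegrell classes that are joined by a geodesic. The Hessian operator is applied to bounded functions only. The analysis of Hessian measures on $m$-polar sets is replaced by Helly's selection theorem on the real line and a gluing argument. The rooftop equality and the Kiselman minimum principle are proved along the way.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kiselman's minimum principle of 1978 \cite{Kis78} brought the Legendre transform into pluripotential theory. In the work of Darvas and Rubinstein \cite{DR16,Dar17} it became the link between geodesics and \emph{rooftop envelopes}. In this paper we consider non-positive $m$-subharmonic functions on a bounded $m$-hyperconvex domain $\Omega\subset\C^n$, $1\le m\le n$. The rooftop envelope $\PP(u,v)$ is the largest $m$-subharmonic minorant of $\min(u,v)$. The asymptotic envelope and the residual function are
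\[
\PP[u](v)=\Big(\lim_{C\to+\infty}\PP(u+C,v)\Big)^*,\qquad g_u=\PP[u](0).
\]

The geodesic between two unbounded functions need not converge to them at its ends. For $m=n$, Rashkovskii \cite{Ras22,Ras23} proposed that residual functions decide when it does, and he confirmed this in Cegrell's class $\mathcal F$. {\AA}hag, Czy\.z, Lu and Rashkovskii treated classes with general boundary values, first for $m=n$ \cite{ACLR25} and then for all $m$ \cite{ACLR24}. Our aim is a simpler proof of the main result of \cite{ACLR24}. We keep the lettering of that paper. The definitions are recalled in Sections~\ref{sec:prelim} and~\ref{sec:geo}.

\bigskip

\noindent{\bf Theorem~C.} \emph{Let $H_0,H_1\in\E$ be connectable by an $m$-subharmonic geodesic, and let $u_i\in\N(H_i)$, $i=0,1$. For $u_0$ and $u_1$ to be connectable it is necessary and sufficient that
\[
u_1\le g_{u_0}\quad\text{and}\quad u_0\le g_{u_1}.
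\]
When $g_{H_0}=g_{H_1}$, these inequalities hold exactly when $g_{u_0}=g_{u_1}$.}

\bigskip

The proof in \cite{ACLR24} is a study of Hessian measures of unbounded functions. These measures are split into a regular part and an $m$-polar part. The regular part is controlled by a contact-set theorem for quasi-continuous obstacles, and the polar part by Hessian versions of results of \cite{ACCP09}. This leads to a comparison principle in $\N(H)$, to a formula for the Hessian measure of $g_u$, and to the vanishing of the Hessian measure of $\PP(\PP[u](v)-\PP(g_u,v))$.

We use none of these steps, and we never define the Hessian measure of an unbounded function. Both assertions of Theorem~C come from the following domination principle.

\bigskip

\noindent{\bf Theorem~\ref{thm:dom}.} \emph{Let $u,v\in\E$ and $f\in\SHn$. Suppose that, for some constant $C$ and some $\varphi\in\N$,
\[
f\le v,\qquad f\le g_u+C,\qquad f+\varphi\le\PP[u](v).
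\]
Then $f\le\PP[u](v)$.}

\bigskip

The idea is that $\PP(u+j,v)$ converges to $\PP[u](v)$ locally uniformly up to an error which is small in measure and is itself $m$-subharmonic. Such an error does not interfere with gluing, so $f$ can be turned into a competitor for $\PP(u+j,v)$. To produce the error term we take continuous approximants $u_k$ of $u$, push $\HH(u_k)$ forward to $\R$ by $u_k$, and use the fact that a limit of these measures has small tails. The rooftop equality of \cite{ACLR24} follows at once from Theorem~\ref{thm:dom}.

\bigskip

\noindent{\bf Theorem~B.} \emph{Let $H_1,H_2\in\E$ satisfy $\PP[H_1](H_2)=\PP(g_{H_1},H_2)$. If $u\in\N(H_1)$ and $v\in\N(H_2)$, then $\PP[u](v)=\PP(g_u,v)$.}

\bigskip

Several ingredients have predecessors. Approaching the rooftop equality through $u-g_u$ is Rashkovskii's idea \cite{Ras22,Ras23}. Lemma~\ref{lem:obstacle} is an elementary bounded version of the estimate for difference envelopes in \cite[Corollary~2.10]{ACLR25}, and the way we dispose of $\varphi\in\N$ is standard \cite{Ceg08,ACCP09}. The closest recent work concerns $m=n$. Do and Pham \cite{DP26} reproved and extended the comparison principle of \cite{ACLR25}. Do and Nguyen \cite{DN26} showed that $\PP(u_j-u)\nearrow0$ whenever $u_j\nearrow u$ in a class $\mathcal N(H)$; after localization this contains the case $m=n$ of Propositions~\ref{prop:tail} and~\ref{prop:dini}. Both papers rely on Monge--Amp\`ere measures on pluripolar sets. Our contribution is the direct proof of these two propositions and the passage from them to Theorem~C by gluing.

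To go from envelopes to geodesics one needs the minimum principle.

\bigskip

\noindent{\bf Theorem~D.} \emph{The infimum over $t\in(0,1)$ of an $m$-subharmonic sub-geodesic $(v_t)$ is $m$-subharmonic.}

\bigskip

Here we follow the outline of \cite{ACLR24}, with the identity $(dr\wedge d^cr)^2=0$ in place of the computation in coordinates. A minimum principle for general convex subequations is due to Ross and Witt Nystr\"om \cite{RWN22}. The decomposition theorem and the comparison principle of \cite{ACLR24} (Theorems~A and~5.5 there) are of independent interest; we neither use nor reprove them.

Section~\ref{sec:prelim} lists the classical potential theory that we need. Section~\ref{sec:conv} constructs the error terms, and Section~\ref{sec:rooftop} proves Theorems~\ref{thm:dom} and~B. Theorems~D and~C are proved in Section~\ref{sec:geo}.

\section{The Hessian operator and the Cegrell classes}\label{sec:prelim}

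We fix notation and state the results to be quoted. Throughout, $\Omega\subset\{|z|<R\}\subset\C^n$ is an $m$-hyperconvex domain, $\beta=dd^c|z|^2$, and $|E|=\int_E\beta^n$.

Let $\Gamma_m$ be the set of constant real $(1,1)$-forms $\alpha$ with $\alpha^k\wedge\beta^{n-k}\ge0$ for $1\le k\le m$. A subharmonic function $u\not\equiv-\infty$ is \emph{$m$-subharmonic}, $u\in\SH$, if $dd^cu\wedge T\ge0$ for all forms
\begin{equation}\label{eq:T}
T=\alpha_1\wedge\dots\wedge\alpha_{m-1}\wedge\beta^{n-m},\qquad\alpha_i\in\Gamma_m.
\end{equation}
We write $\SHn$ for the non-positive functions in $\SH(\Omega)$. For bounded $u$, the Hessian measure is $\HH(u)=(dd^cu)^m\wedge\beta^{n-m}$.

Three elementary properties are used without comment. An inequality between $m$-subharmonic functions that holds almost everywhere in an open set holds everywhere in it. The regularized supremum of a family in $\SHn$ lies in $\SHn$ and equals the supremum almost everywhere. A decreasing limit of $m$-subharmonic functions on a domain is $m$-subharmonic or identically $-\infty$.

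\begin{definition}
The class $\Eo$ consists of the bounded $u\in\SHn$ that tend to $0$ at $\partial\Omega$ and have finite mass $\int_\Omega\HH(u)$. The class $\F$ consists of the limits of decreasing sequences in $\Eo$ with bounded masses. A function $u\in\SHn$ is in $\E$ if each point has a neighborhood $V$ on which $u$ agrees with some $u_V\in\F$.
\end{definition}

Let $\Omega_1\Subset\Omega_2\Subset\cdots$ be open sets exhausting $\Omega$. For $\varphi\in\E$ put
\[
\varphi^l=\sup\{\phi\in\SHn:\phi\le\varphi\text{ on }\Omega\setminus\overline\Omega_l\}.
\]
These functions lie in $\SHn$, increase with $l$, and equal $\varphi$ off $\overline\Omega_l$.

\begin{definition}
The class $\N$ consists of the $\varphi\in\E$ with $\varphi^l\to0$ almost everywhere. For $H\in\E$, the class $\N(H)$ consists of the $u\in\SHn$ with $H+\varphi\le u\le H$ for some $\varphi\in\N$.
\end{definition}

The following facts belong to the foundations of the theory \cite{Blo05,SA12,Lu15}. Numbers refer to the arXiv version of \cite{Lu15}.

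\begin{enumerate}
\item[(F1)] Let $u,v\in\SH(\Omega)$ be bounded. Then $\HH(u+v)\ge\HH(u)$. If $\liminf_{z\to\partial\Omega}(u-v)\ge0$, then \cite[Theorem~2.13]{Lu15}
\[
\int_{\{u<v\}}\HH(v)\le\int_{\{u<v\}}\HH(u).
\]

\item[(F2)] Let $B$ be a ball and let $w\in\SH(B)$ be bounded and maximal. (Maximal means that any $\phi\in\SH(B)$ with $\phi\le w$ off a compact subset of $B$ satisfies $\phi\le w$.) Then $\HH(w)=0$ in $B$ \cite{Blo05}.

\item[(F3)] The capacity $\Capm(E)=\sup\{\int_E\HH(u):u\in\SHn,\ u\ge-1\}$ is countably subadditive. Let $K\subset\Omega$ be compact. After an open set of arbitrarily small capacity is removed from $K$, a given $m$-subharmonic function is finite and continuous on the rest, and a given increasing sequence $u_j\in\SHn$ converges there pointwise to $(\lim u_j)^*$. For open $G\Subset\Omega$, the relative extremal function $h_G\in\Eo$ equals $-1$ on $G$ and has mass $\Capm(G)$ \cite[Theorems~2.9, 2.20, 2.24]{Lu15}.

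\item[(F4)] Every function in $\SHn$ is a decreasing limit of continuous functions in $\Eo$. The class $\F$ is closed under sums and contains every function in $\SHn$ that majorizes one of its members \cite[Theorems~3.1, 3.9]{Lu15}.
\end{enumerate}

The last two properties pass from $\F$ to $\E$, so $\N(H)\subset\E$. The class $\N$ is closed under sums, because $(\varphi_1+\varphi_2)^l\ge\varphi_1^l+\varphi_2^l$. Membership in $\E$ will be used in the following familiar form.

\begin{lemma}\label{lem:approx}
Let $u\in\E$ and $U\Subset\Omega$. There is a decreasing sequence of continuous functions $u_k\in\Eo$ with bounded masses such that $u_k\ge u$ in $\Omega$ and $u_k\to u$ on $U$.
\end{lemma}

\begin{proof}
Cover $\overline U$ by finitely many of the neighborhoods $V$. The function $\hat u=\max(u,\sum u_V)$ lies in $\F$ and equals $u$ on $U$. Take $u_k\searrow\hat u$ as in (F4), and take $\phi_j\searrow\hat u$ in $\Eo$ with masses at most $M$. If $u_k\not\equiv0$, then $\hat u<u_k/2$, so the sets $\{\phi_j<u_k/2\}$ increase to $\Omega$. By (F1), the mass of $u_k$ is at most $2^mM$.
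\end{proof}

\section{Convergence of rooftop envelopes}\label{sec:conv}

We now show that the limit defining $\PP[u](v)$ is locally uniform up to an error that is small in the following sense.

\begin{definition}
A function $w\in\SHn$ is \emph{$\eps$-small} if $|\{w<-\eps\}|\le\eps$.
\end{definition}

The sum of an $\eps$-small and an $\eps'$-small function is $(\eps+\eps')$-small. Moreover, with $\delta(\eps)=\eps^{m+1}R^{-2m}$,
\begin{equation}\label{eq:small}
w\in\Eo,\quad\int_\Omega\HH(w)\le\delta(\eps)\quad\Longrightarrow\quad w\text{ is $\eps$-small}.
\end{equation}
Indeed, let $\rho=\eps(|z|^2/R^2-1)$. Then $\{w<-\eps\}\subset\{w<\rho\}$, and (F1) gives $(\eps/R^2)^m|\{w<\rho\}|\le\int_\Omega\HH(w)$.

\begin{lemma}\label{lem:obstacle}
Let $u\in\Eo$ be continuous, $v\in\SHn$, and $C>0$. There is a largest $w\in\SHn$ with $w+v\le u+C+1$. It lies in $\Eo$, and
\[
\int_\Omega\HH(w)\le\int_{\{u+C<v\}}\HH(u).
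\]
\end{lemma}

\begin{proof}
Replacing $v$ by $\max(v,u)$ changes neither the competitors nor the set $\{u+C<v\}$, so we assume that $v$ is bounded. The function $u$ is a competitor, and so is the regularized supremum $w$ of all competitors. Thus $u\le w\le0$. We may assume $w\not\equiv0$, and then $w<0$.

Consider a point where $w+v<u+C+1$. The obstacle $h=\min(u+C+1-v,0)$ is lower semicontinuous, so $w<a<h$ on a ball $B$ around this point, for some constant $a$. If $\phi\in\SH(B)$ and $\phi\le w$ off a compact subset of $B$, then $\phi\le a$ by the maximum principle. Hence $\max(\phi,w)$, extended by $w$, is a competitor, and $\phi\le w$. By (F2), $\HH(w)=0$ in $B$.

It follows that $\HH(w)$ is carried by $S=\{u+C<w+v\}$, which is a subset of $\{u+C<v\}$. By (F1),
\[
\int_\Omega\HH(w)\le\int_S\HH(w+v)\le\int_S\HH(u).\qedhere
\]
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:tail}
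Let $u\in\E$, let $U\Subset\Omega$ be open, and let $\eps>0$. There are a constant $C>0$ and an $\eps$-small function $w$ such that
\[
g_u+w\le u+C\quad\text{on }U.
\]
\end{proposition}

\begin{proof}
We may assume $\eps<|\Omega|$. Take $u_k$ as in Lemma~\ref{lem:approx}, and define measures on $\R$ by
\[
\nu_k(I)=\int_{\{u_k\in I\}}\HH(u_k).
\]
Their masses are bounded. By Helly's selection theorem we may assume that they converge vaguely to a finite measure $\nu$ on $\R$. Then $\limsup_k\nu_k(I)\le\nu(I)$ for compact $I$. Choose $C>0$ with $\nu((-\infty,-C])<\delta(\eps)$, and put $I_j=\{s:-j(j+1)\le s\le-C\}$. For each $j$ we have $\nu_k(I_j)<\delta(\eps)$ for all large $k$. After passing to a further subsequence,
\begin{equation}\label{eq:layer}
\nu_j(I_j)<\delta(\eps)\quad\text{for all }j\ge1.
\end{equation}

The functions $v_j=(1+1/j)\,\PP(u+j,0)$ increase almost everywhere to $g_u$. They satisfy $v_j\le0$ and $v_j\le(1+1/j)(u_j+j)$. At a point where $u_j+C<v_j$, the first bound gives $u_j<-C$ and the second gives $u_j>-j(j+1)$. Thus
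\[
\{u_j+C<v_j\}\subset\{u_j\in I_j\}.
\]
Let $w_j$ be the largest function in $\SHn$ with
\[
w_j+v_j\le u_j+C+1.
\]
By Lemma~\ref{lem:obstacle}, \eqref{eq:layer} and \eqref{eq:small}, $w_j$ is $\eps$-small. Since $v_j$ increases and $u_j$ decreases, $w_j$ decreases. Its limit $w$ satisfies $|\{w<-\eps\}|\le\eps<|\Omega|$, so $w\not\equiv-\infty$ and $w$ is $\eps$-small. In the limit, $w+g_u\le u+C+1$ almost everywhere on $U$, hence everywhere on $U$.
\end{proof}

\begin{remark}
The mass that concentrates on $\{u=-\infty\}$ escapes to $-\infty$ and is not seen by $\nu$. The factor $1+1/j$, a device familiar from Demailly's comparison theorem for Lelong numbers \cite{Dem93}, keeps the contact set away from that mass. The proposition fails for $U=\Omega$, as the example in \cite[Corollary~1.3]{DN26} shows.
\end{remark}

What remains of the error is bounded above. It is absorbed in the usual way by the extremal function of a set of small capacity.

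\begin{proposition}\label{prop:dini}
Let $u,v\in\E$, let $U\Subset\Omega$ be open, and let $\eps>0$. There is a $3\eps$-small function $w$ such that, for all large $j$,
\[
\PP[u](v)+w\le\PP(u+j,v)\quad\text{on }U.
\]
\end{proposition}

\begin{proof}
Write $\psi_j=\PP(u+j,v)$ and $\psi=\PP[u](v)$. Since $\psi_0\ge u+v$, we have $\psi_0\in\E$. Since $\psi_j\le\min(\psi_0+j,0)$, we have $\psi\le g_{\psi_0}$. Proposition~\ref{prop:tail}, applied to $\psi_0$, gives $C>0$ and an $\eps$-small $w'$ with
\begin{equation}\label{eq:bounded}
\psi+w'\le\psi_0+C\le\psi_j+C\quad\text{on }U,\text{ for all }j\ge0.
\end{equation}
By (F3) there is an open set $G\Subset\Omega$ with $C^m\Capm(G)\le\delta(\eps)$ such that, on $\overline U\setminus G$, the function $\psi$ and all the $\psi_j$ are finite and continuous and $\psi_j\nearrow\psi$. By \eqref{eq:small}, the function
\[
w=w'+Ch_G-\eps
\]
is $3\eps$-small. The inequality $\psi+w\le\psi_j$ holds on $U\cap G$ by \eqref{eq:bounded}. It holds on $U\setminus G$ for large $j$ by Dini's theorem.
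\end{proof}

\section{Domination and the rooftop equality}\label{sec:rooftop}

With the error terms in hand, the rest of the argument about envelopes uses only their definition.

\subsection{Domination principle}

\begin{theorem}\label{thm:dom}
Let $u,v\in\E$ and $f\in\SHn$. Suppose that, for some constant $C$ and some $\varphi\in\N$,
\[
f\le v,\qquad f\le g_u+C,\qquad f+\varphi\le\PP[u](v).
\]
Then $f\le\PP[u](v)$.
\end{theorem}

\begin{proof}
Write $\psi_j=\PP(u+j,v)$ and $\psi=\PP[u](v)$. Fix $l$ and $\eps>0$, and put $K=\overline\Omega_l$, $U=\Omega_{l+1}$. Adding the functions given by Propositions~\ref{prop:tail} and~\ref{prop:dini}, we find a $4\eps$-small $w$ and an index $j$ with
\[
g_u+C+w\le u+j\quad\text{and}\quad\psi+w\le\psi_j\qquad\text{on }U.
\]
Let $F=f+\varphi^l+w$. Off $K$ we have $\varphi^l=\varphi$, so $F\le\psi+w$ there. Therefore
\[
F\le\min(u+j,v)\quad\text{on }U,\qquad F\le\psi_j\quad\text{on }U\setminus K.
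\]
The function equal to $\max(F,\psi_j)$ on $U$ and to $\psi_j$ on $\Omega\setminus K$ is thus a well-defined $m$-subharmonic minorant of $\min(u+j,v)$. It cannot exceed $\psi_j$, so $F\le\psi_j$ on $U$.

Hence $F\le\psi$ in all of $\Omega$, and $f+\varphi^l\le\psi+4\eps$ outside a set of measure at most $4\eps$. Letting $\eps\to0$ and then $l\to\infty$ gives $f\le\psi$ almost everywhere, hence everywhere.
\end{proof}

\subsection{Rooftop equality}

On $\SHn$, the envelope $\PP[u](v)$ is increasing in both arguments, and $\PP[u](v)\le\PP(g_u,v)$. Also, for $H,H',\varphi\in\SHn$,
\begin{equation}\label{eq:shift}
u\ge H+\varphi,\quad v\ge H'+\varphi\quad\Longrightarrow\quad\PP[u](v)\ge\PP[H](H')+\varphi,
\end{equation}
because $\PP(H+C,H')+\varphi\le\min(u+C,v)$ for every $C$.

\bigskip

\noindent{\bf Theorem~B.} \emph{Let $H_1,H_2\in\E$ satisfy $\PP[H_1](H_2)=\PP(g_{H_1},H_2)$. If $u\in\N(H_1)$ and $v\in\N(H_2)$, then $\PP[u](v)=\PP(g_u,v)$.}

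\begin{proof}
Since $\N$ is closed under sums, there is one $\varphi\in\N$ with $u\ge H_1+\varphi$ and $v\ge H_2+\varphi$. By \eqref{eq:shift},
\[
\PP[u](v)\ge\PP(g_{H_1},H_2)+\varphi\ge\PP(g_u,v)+\varphi.
\]
Apply Theorem~\ref{thm:dom} to $f=\PP(g_u,v)$.
\end{proof}

\section{Geodesics and their connectivity}\label{sec:geo}

In this section we recall the geodesics of \cite{ACLR24}, identify their limits at the endpoints, and deduce Theorem~C. Let $D=\Omega\times\{\zeta\in\C:1<|\zeta|<e\}$ and $t=\log|\zeta|$. Functions and forms on $\Omega$ are identified with their pull-backs to $D$. As in \cite{ACLR24}, the pull-back of $\beta$ is also written $\theta$, and $\omega=\theta+dd^c|\zeta|^2$.

\subsection{Sub-geodesics and geodesics}

A real $(1,1)$-form $\alpha$ on $\C^{n+1}$ is \emph{$(\theta,m+1)$-positive} if
\[
\alpha^k\wedge\omega^{m+1-k}\wedge\theta^{n-m}\ge0,\qquad1\le k\le m+1.
\]
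Semipositive forms have this property. So do the forms $\alpha\in\Gamma_m$: for them the product is $(m+1-k)\,\alpha^k\wedge\theta^{n-k}\wedge dd^c|\zeta|^2$ if $k\le m$, and zero if $k=m+1$.

\begin{definition}
A family $v_t\in\SH(\Omega)$, $0<t<1$, is an \emph{$m$-subharmonic sub-geodesic} if $V(z,\zeta)=v_{\log|\zeta|}(z)$ is subharmonic in $D$ and
\begin{equation}\label{eq:subgeo}
dd^cV\wedge\alpha_1\wedge\dots\wedge\alpha_m\wedge\theta^{n-m}\ge0
\end{equation}
for all $(\theta,m+1)$-positive $\alpha_1,\dots,\alpha_m$.

For $u_0,u_1\in\SHn$, let $\mathcal S(u_0,u_1)$ be the set of sub-geodesics with $\limsup_{t\to i}v_t\le u_i$ almost everywhere, $i=0,1$. Its pointwise supremum $u_t$ is the \emph{$m$-subharmonic geodesic}. The functions $u_0,u_1$ are \emph{connectable} if $\lim_{t\to i}u_t=u_i$ almost everywhere, $i=0,1$.
\end{definition}

Examples come from the following piece of linear algebra, which is proved as in \cite[Lemma~6.2]{ACLR24}.

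\begin{lemma}\label{lem:garding}
If $\alpha_0,\dots,\alpha_m$ are $(\theta,m+1)$-positive, then
\[
\alpha_0\wedge\dots\wedge\alpha_m\wedge\theta^{n-m}\ge0.
\]
\end{lemma}

\begin{proof}
Call a real homogeneous polynomial $Q$ hyperbolic if $Q(\omega)>0$ and $s\mapsto Q(\alpha+s\omega)$ has only real zeros for every $\alpha$. Its cone is the set of $\alpha$ for which these zeros are negative. G{\aa}rding \cite{Gar59} proved that the polarization of $Q$ is positive on the cone, and that the derivative of $Q$ along a vector of the cone is hyperbolic, with a cone at least as large.

Starting from the determinant, we see that $\alpha^{m+1}\wedge(\theta+\eps\omega)^{n-m}/\omega^{n+1}$ is hyperbolic for $\eps>0$. So is the limit $Q(\alpha)=\alpha^{m+1}\wedge\theta^{n-m}/\omega^{n+1}$, since $Q(\omega)>0$. The binomial formula gives $Q(\alpha_i+s\omega)>0$ for $s>0$, so each $\alpha_i$ lies in the closure of the cone of $Q$.
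\end{proof}

After smoothing $v$, the lemma shows that $v-Ct$ is a sub-geodesic for all $v\in\SH(\Omega)$ and $C\in\R$.

\subsection{The minimum principle}

We include in the statement the convexity that is needed afterwards.

\bigskip

\noindent{\bf Theorem~D.} \emph{The infimum over $t\in(0,1)$ of an $m$-subharmonic sub-geodesic $(v_t)$ is $m$-subharmonic. For each $z$, the function $t\mapsto v_t(z)$ is either finite and convex or identically $-\infty$.}

\begin{proof}
Fix a ball $B\Subset\Omega$ and $0<a<b<1$. For small $\eps$, the convolutions $V*\chi_\eps$ with radial kernels are smooth near $\{z\in\overline B,\ a\le t\le b\}$. They depend only on $(z,t)$, satisfy \eqref{eq:subgeo} pointwise, and decrease to $V$ as $\eps\searrow0$. Taking all $\alpha_i=\theta$ shows that they are convex in $t$. This gives the second assertion. It also shows that $\inf_tv_t$ is finite wherever $v_{1/2}$ is.

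On $\{z\in B,\ a<t<b\}$ put
\[
W=V*\chi_\eps+\frac{\eps}{t-a}+\frac{\eps}{b-t}.
\]
The added terms are plurisubharmonic, so $W$ satisfies \eqref{eq:subgeo} by Lemma~\ref{lem:garding}. Also $\partial_t^2W>0$, and $W\to+\infty$ as $t\to a$ or $t\to b$. Hence $h(z)=\inf_tW(z,t)$ is attained at a unique point $\tau(z)$, which is smooth in $z$ by the implicit function theorem. With $r=t-\tau(z)$, Taylor's formula gives $W=h+qr^2$ for a smooth function $q$. At a point where $r=0$ we get
\[
dd^cW=dd^ch+2q\,\eta,\qquad\eta=dr\wedge d^cr.
\]
The form $\eta$ is semipositive and $\eta\wedge\eta=0$. So for $T$ as in \eqref{eq:T},
\[
0\le dd^cW\wedge T\wedge\eta=dd^ch\wedge T\wedge\eta=dd^ch\wedge T\wedge dt\wedge d^ct.
\]
The last equality holds because $dd^ch\wedge T$ has top degree in $z$. Thus $dd^ch\wedge T\ge0$, and $h\in\SH(B)$. As $\eps\searrow0$, the function $h$ decreases to $\inf_{a<t<b}v_t$. This in turn decreases to $\inf_{0<t<1}v_t$ as $a\searrow0$ and $b\nearrow1$.
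\end{proof}

\subsection{The connectivity criterion}

The endpoint limits are found by the Legendre duality argument of \cite{DR16,Dar17}.

\begin{proposition}\label{prop:ends}
Let $u_0,u_1\in\SHn$. Almost everywhere,
\[
\lim_{t\to0}u_t=\PP[u_1](u_0)\quad\text{and}\quad\lim_{t\to1}u_t=\PP[u_0](u_1).
\]
Hence $u_0,u_1$ are connectable if and only if $\PP[u_1](u_0)=u_0$ and $\PP[u_0](u_1)=u_1$.
\end{proposition}

\begin{proof}
Let $\psi=\PP[u_1](u_0)$. For every $C\in\R$, the family $\PP(u_0,u_1+C)-Ct$ lies in $\mathcal S(u_0,u_1)$. Hence $\liminf_{t\to0}u_t\ge\psi$ almost everywhere.

Conversely, let $(v_s)\in\mathcal S(u_0,u_1)$, $C\in\R$ and $0<t<1$. By Theorem~D, $\inf_s(v_s+Cs)$ is $m$-subharmonic, and it lies below $u_0$ and $u_1+C$. Therefore
\[
\inf_s(v_s+Cs)\le\PP(u_0,u_1+C)\le\min(\psi,C)\le(1-t)\psi+Ct.
\]
If $v_t(z)$ is finite, convexity lets us choose $C$ so that the infimum at $z$ is attained at $s=t$. This gives $v_t(z)\le(1-t)\psi(z)$. Thus $u_t\le(1-t)\psi$, and the first limit follows. For the second, interchange $u_0$ with $u_1$ and replace $Ct$, $Cs$ by $C(1-t)$, $C(1-s)$.
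\end{proof}

\bigskip

\noindent{\bf Theorem~C.} \emph{Let $H_0,H_1\in\E$ be connectable by an $m$-subharmonic geodesic, and let $u_i\in\N(H_i)$, $i=0,1$. For $u_0$ and $u_1$ to be connectable it is necessary and sufficient that
\begin{equation}\label{eq:crit}
u_1\le g_{u_0}\quad\text{and}\quad u_0\le g_{u_1}.
\end{equation}
When $g_{H_0}=g_{H_1}$, these inequalities hold exactly when $g_{u_0}=g_{u_1}$.}

\begin{proof}
Choose $\varphi\in\N$ with $H_i+\varphi\le u_i\le H_i$ for $i=0,1$.

If $u_0,u_1$ are connectable, then $u_1=\PP[u_0](u_1)\le g_{u_0}$ by Proposition~\ref{prop:ends}, and likewise $u_0\le g_{u_1}$. Conversely, assume \eqref{eq:crit}. Proposition~\ref{prop:ends} gives $\PP[H_0](H_1)=H_1$, so by \eqref{eq:shift},
\[
u_1+\varphi\le H_1+\varphi\le\PP[u_0](u_1).
\]
Theorem~\ref{thm:dom}, with $u=u_0$ and $f=v=u_1$, yields $\PP[u_0](u_1)=u_1$. By symmetry $\PP[u_1](u_0)=u_0$, and so $u_0,u_1$ are connectable.

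Now let $g_{H_0}=g_{H_1}$. If $g_{u_0}=g_{u_1}$, then \eqref{eq:crit} holds because $u_i\le g_{u_i}$. Conversely, assume \eqref{eq:crit}, and let $f=\PP(u_1+C,0)$ with $C>0$. Then $f\le0$ and $f\le g_{u_0}+C$. By \eqref{eq:shift} with $v=H'=0$,
\[
f+\varphi\le g_{H_1}+\varphi=g_{H_0}+\varphi\le g_{u_0}.
\]
Theorem~\ref{thm:dom}, with $u=u_0$ and $v=0$, yields $f\le g_{u_0}$. Letting $C\to+\infty$ we get $g_{u_1}\le g_{u_0}$, and equality follows by symmetry.
\end{proof}

\end{document}
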